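# Coclosed Poisson transforms on BGG complexes: all groups of real rank one and all coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach constructed coclosed Poisson transforms that intertwine the BGG complex of the standard representation of $SO_0(n+1,1)$ with the twisted de Rham complex of hyperbolic space. We construct such transforms for every rank one symmetric space of dimension at least three and every irreducible coefficient system. They are injective below the middle degree. In even dimensions they map the truncated BGG complex onto the smooth vectors of the space of $L^2$-harmonic forms, including for $Sp(l,1)$ and $F_{4(-20)}$. We compute exactly how the intertwining relation fails in the middle degree. We also obtain coclosed chain maps for a class of higher rank groups containing all complex simple groups.

## 1. Introduction

### Setting

Let $G$ be a connected noncompact simple Lie group with finite centre. Let $\mathfrak g=\mathfrak k\oplus\mathfrak q$ be a Cartan decomposition with involution $\theta$, and let $P=MAN$ be a minimal parabolic subgroup. Put $X=G/K$ and $n=\dim G/P$.

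Let $V$ be an irreducible finite-dimensional complex representation. Give it an inner product for which $\mathfrak k$ is skew-adjoint and $\mathfrak q$ is self-adjoint. Write $\Omega^j$ for the $V$-valued $j$-forms on $X$, with flat differential $d$, formal adjoint $\delta$, and $\Delta=d\delta+\delta d$. We view forms as $K$-equivariant functions from $G$ to $W^j=\Lambda^j\mathfrak q^*\otimes V$. The action of $K$ on $W=\bigoplus W^j$ is denoted $\tau$.

Let $F_k=H_k(\mathfrak n,V)$ and $B^k=C^\infty(G\times_PF_k)$. The BGG complex is $D=D_k:B^k\to B^{k+1}$. Put $Z^k=\ker D_k$, so that $Z^0=V$. If $A$ acts on an irreducible summand $F\subset F_k$ with weight $\mu$, we call $\nu=\rho-\mu$ its *parameter*. An $M$-map $\varphi:F_k\to W^j$ is the *kernel* of the Poisson transform
$$\mathcal P_\varphi f(g)=\int_K\tau(b)\,\varphi f(gb)\,db .$$

In real rank one we always assume $n\ge2$. We scale the metric so that a unit vector $H\in\mathfrak a$ has eigenvalues $1$, or $1$ and $2$, on $\mathfrak n$. We put $a_t=\exp tH$ and identify $\mathfrak a^*$ with $\mathbb R$. Twisting by $z$-densities replaces $\nu$ by $\nu+z$, and the same kernel defines a transform on the twisted bundle. A transform is *tangential* if $\iota_H\varphi=0$.

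### Previous results

* Gaillard [Ga] treated real hyperbolic space with $V=\mathbb C$. Lott [Lo] identified its $L^2$-harmonic forms with forms on the boundary. Olbrich [Ol] passed to general $V$ on real hyperbolic space by translation functors, in order to study group cohomology.
* Harrach [Ha] treated the standard representation of $SO_0(n+1,1)$, for $1\le k\le n-1$ and real $z$. His transforms have coclosed values with eigenvalue $-z(z+n-2k)$. For $z=0$ they satisfy $(k+2)\,d\Phi_k=\pm k(n-2k)\,\Phi_{k+1}D_k$.
* The strongest results I know for other groups are those of Čap, Harrach and Julg [CHJ1, CHJ2]. For $V=\mathbb C$ they construct coclosed harmonic transforms in all rank one cases and analyse their compatibility with $D$. For $SU(m,1)$ and $V=\mathbb C$ they normalise these to intertwine $D$ and $d$. In that case they also embed $B^{m-1}/\operatorname{im}D$ densely in the $L^2$-harmonic forms. The corresponding map for $Sp(l,1)$, an ingredient of Julg's programme on the Baum–Connes conjecture, is left open there.

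Knapp and Wallach [KW] realised individual discrete series as quotients of principal series. The issue here is to find transforms compatible with the whole complex.

### Results

In Theorems A–C, $G$ has real rank one. The condition $V\cong V^\theta$ is automatic unless $X$ is an odd-dimensional real hyperbolic space.

**Theorem A.** There are tangential Poisson transforms $\Phi_k:B^k\to\Omega^k$ for $0\le k\le n/2$ (the *lower family*) and, if $V\cong V^\theta$, for $n/2<k\le n$ (the *upper family*), with the following properties.

(a) For every $z\in\mathbb C$, the twisted transform has coclosed values. On a summand with parameter $\nu$, its values are eigenforms of $\Delta$ with eigenvalue $-z(z+2\nu)$.

(b) $\Phi_0$ is the identity on $V$, and $d\Phi_k=\Phi_{k+1}D_k$ within each family. If $n$ is even, then $d\Phi_{n/2}=0$.

(c) No $\Phi_k$ vanishes on $Z^k$, and $\Phi_k$ is injective for $k<n/2$.

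(d) If $n$ is odd, the lower family is the only tangential family in these degrees satisfying (b).

Now let $\dim X=2m$, so $n=2m-1$. Then $V$ has a $G$-invariant nondegenerate Hermitian form. Write $(\alpha\wedge\beta)$ for the wedge product contracted with it. This gives a pairing $\langle f,g\rangle=\int_{G/P}(f\wedge g)$ of $B^k$ with $B^{n-k}$; see §4. Let $\mathcal H$ be the space of $L^2$-harmonic $m$-forms and $\mathcal H^\infty$ its space of smooth vectors.

**Theorem B.** With $J=d\Phi_{m-1}$, the sequence
$$0\to V\to B^0\xrightarrow{D}\cdots\xrightarrow{D}B^{m-1}\xrightarrow{J}\mathcal H^\infty\to0$$
is exact. There is a constant $c>0$ such that $\int_X(Jf\wedge Jg)=c\,\langle f,Dg\rangle$ for all $f,g\in B^{m-1}$.

We have $\mathcal H=\bigoplus_\lambda\pi_\lambda$, where $\lambda$ runs over the Harish-Chandra parameters of the discrete series with the infinitesimal character of $V$. Let $E_\lambda$ be the irreducible $\mathfrak k$-module of highest weight $\lambda-\rho_{\mathfrak k}$. Let $\Theta$ be a self-adjoint involution of $V$ implementing $\theta$. Let $\vartheta_\lambda=\pm1$ be its eigenvalue on the vector $v_\lambda\in V$ that is highest for the positive system defined by $\lambda$.

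**Theorem C.** After rescaling the upper family by one constant,
$$\Phi_mD_{m-1}=U\circ d\Phi_{m-1},\qquad U|_{\pi_\lambda}=\vartheta_\lambda\dim E_\lambda .$$
Moreover, the following are equivalent:

1. There are Poisson transforms $\Psi_k:B^k\to\Omega^k$, $0\le k\le n$, with coclosed values, such that $\Psi_0|_V=\mathrm{id}$ and $d\Psi_k=\Psi_{k+1}D_k$ for all $k<n$.
2. $X$ is real hyperbolic and $V$ integrates to $SO_0(2m,1)$.

Thus the fact that Harrach's relation crosses the middle degree is exceptional. For $SU(m,1)$ and $V=\mathbb C$, the eigenvalues of $U$ are the binomial coefficients $\binom mp$. In particular, the chain map property announced in the introduction of [CHJ2] must be understood with a restriction on the degrees.

**Theorem D.** Let $G$ have any real rank, and suppose that all restricted root multiplicities are even. This includes all complex simple groups, $SL(r,\mathbb H)$ and $E_{6(-26)}$. For every $V$ there is a chain map $\Phi:B^\bullet\to\Omega^\bullet$ of Poisson transforms, with coclosed harmonic values, such that $\Phi_0|_V=\mathrm{id}$. It is nonzero exactly in degrees $k\le n/2$.

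## 2. A recursion for kernels

In all our cases $G/P$ is simply connected, so $M$ is connected. We use three standard facts.

**(F1) The BGG construction [CSS, CD].** There are invariant differential operators $L:B^k\to\Omega^k(G/P)\otimes V$ with $dL=LD$. They form a homotopy equivalence, with inverse and homotopy given by invariant differential operators. The form $Lf$ lies in the kernel of the Kostant codifferential $\partial^*$ and has homology class $f$. In rank one, if $f$ has values of $A$-weight $\mu$, then $Lf$ has values of weights $\ge\mu$.

In rank one $G/P$ is a sphere. We then put $B^{n+1}=Z^{n+1}=V$ and $D_nf=\int Lf$. The sequences
$$0\to Z^k\to B^k\to Z^{k+1}\to0\qquad(0\le k\le n)\tag{1}$$
are exact.

**(F2) Kostant's theorem [Ko1].** The cohomology $H^\bullet(\mathfrak n,V)$ is represented by the harmonic elements of $\Lambda\mathfrak n^*\otimes V$. Each of its irreducible $MA$-constituents occurs only once in all of $\Lambda\mathfrak n^*\otimes V$. A constituent of degree $j$ has highest weight $\lambda'-\rho_{\mathfrak g}$, where $\lambda'$ is regular and pairs negatively with exactly $j$ roots of $\mathfrak n$. By Poincaré duality, $F_k\cong H^{n-k}(\mathfrak n,V)\otimes\Lambda^n\mathfrak n$.

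**(F3) Kuga's lemma [BW, II.2].** The operator $\Delta$ is the Casimir eigenvalue of $V$ minus the Casimir operator. Since $B^k$ has the infinitesimal character of $V$, all Poisson transforms on $B^k$ have harmonic values.

For a Harish-Chandra module $Y$, put
$$C^j(Y)=\operatorname{Hom}_{\mathfrak g,K}(Y,\Omega^j)=\operatorname{Hom}_K(Y,W^j),\qquad C(Y)=\bigoplus_jC^j(Y).$$
This is an exact contravariant functor. We apply it to $B^k$ and $Z^k$ by taking $K$-finite vectors. By Frobenius reciprocity, $C^j(B^k)$ is the space of Poisson transforms.

Let $X_i$ be an orthonormal basis of $\mathfrak q$, with exterior and interior multiplications $\varepsilon_i,\iota_i$ and action $X_i^V$ on $V$. For $T\in C(Y)$,
$$dT=\sum_i\varepsilon_i(X_i^VT-TX_i),\qquad \delta T=\sum_i\iota_i(X_i^VT+TX_i).\tag{2}$$

Identify $\mathfrak q=\mathfrak g/\mathfrak k$ with $\mathfrak a\oplus\mathfrak n$, so that $W=\Lambda\mathfrak a^*\otimes\Lambda\mathfrak n^*\otimes V$. Let $d_{\mathfrak n}$ be the Lie algebra differential, extended to anticommute with exterior and interior multiplication on $\Lambda\mathfrak a^*$. Let $R$ denote $\rho$ plus the $A$-weight on the factor $\Lambda\mathfrak n^*\otimes V$. The next computation is the one underlying Harder's Eisenstein forms [Hd].

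**Lemma 1.** On kernels defined on a summand with parameter $\nu$,
$$d=d_{\mathfrak n}+\varepsilon(R+\nu),\qquad\delta=d_{\mathfrak n}^*+\iota(R-\nu).$$
Hence $\Delta=d_{\mathfrak n}d_{\mathfrak n}^*+d_{\mathfrak n}^*d_{\mathfrak n}+\langle R,R\rangle-\langle\nu,\nu\rangle$. The same formulas, extended bilinearly, hold after a density twist.

*Proof.* For $\psi\in W$, let $\omega_\psi$ be the form with $\omega_\psi(ua)=a^{\rho+\nu}\psi$ for $u\in N$, $a\in A$. The usual change of variables on $K$ gives
$$\mathcal P_\varphi f=\int_K b\cdot\omega_{\varphi f(b)}\,db.\tag{3}$$
So it suffices to compute on $\omega_\psi$.

On left-invariant forms on $NA\cong X$, the differential is $d_{\mathfrak n}+\varepsilon(R-\rho)$. The factor $a^{\rho+\nu}$ adds $\varepsilon(\rho+\nu)$.

Left-invariant vector fields from $\mathfrak n$ have divergence zero, and $H'\in\mathfrak a$ has divergence $-2\rho(H')$. The formal adjoint therefore acts by $d_{\mathfrak n}^*+\iota(R-\rho)+\iota(2\rho-(\rho+\nu))$. ∎

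Let $\Pi$ project a kernel onto its components with $R=-\nu$. Define $h=0$ on those components, and
$$h=|R+\nu|^{-2}\,\iota(R+\nu)$$
on the others. In rank one, the image of $h$ is tangential, and $h$ kills tangential kernels.

**Lemma 2.** On $C(B^k)$ we have $dh+hd=1-\Pi$ and $\delta h+h\delta=0$. The space $\Pi C^j(B^k)$ is zero unless $n-k\le j\le n-k+\dim\mathfrak a$. Kernels in $\Pi C^{n-k}(B^k)$ take harmonic values in $\Lambda^{n-k}\mathfrak n^*\otimes V$, and are closed and coclosed.

*Proof.* The operators $d_{\mathfrak n}$ and $d_{\mathfrak n}^*$ preserve $R$ and anticommute with $h$. This gives the two identities.

A component with $R=-\nu$ maps $F$ into $\Lambda\mathfrak a^*$ tensored with the weight space of weight $\mu-2\rho$. By (F2), the $M$-type $F$ occurs in that weight space exactly once, as a harmonic constituent of degree $n-k$. The remaining claims follow from Lemma 1. ∎

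Suppose $\beta\in C^{k+1}(B^k)$ is closed and coclosed, vanishes on $\operatorname{im}D_{k-1}$, and satisfies $\Pi\beta=0$. Then $\Phi_k=h\beta$ is coclosed and $d\Phi_k=\beta$. Moreover, $\Phi_kD_{k-1}$ is again closed and coclosed, and it vanishes on $\operatorname{im}D_{k-2}$. We can therefore descend by the recursion
$$\Phi_k=h(\Phi_{k+1}D_k).\tag{4}$$
By Lemma 2, the condition $\Pi\beta=0$ is automatic if $2k+1<n$. In rank one it is also automatic if $2k>n$.

**The upper family.** Suppose $G$ has rank one and $V\cong V^\theta$. By Schur's lemma, the intertwiner can be scaled to a self-adjoint involution $\Theta$. It commutes with $\mathfrak k$ and anticommutes with $\mathfrak q$. Define $\Phi_{n+1}\in C^{n+1}(V)$ by
$$\Phi_{n+1}(v)=\mathrm{vol}\otimes\Theta v .$$
It is closed, and it is coclosed by (2). Recursion (4) gives coclosed tangential $\Phi_k$ with $d\Phi_k=\Phi_{k+1}D_k$ for $n/2<k\le n$.

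**Density twists.** Theorem A(a) holds for *any* coclosed tangential transform. Indeed, by Lemma 1 a twist changes $\delta$ by $-z\iota_H$ and changes $\Delta$ by $-z(z+2\nu)$. At $z=0$ we have $\Delta=0$ by (F3).

## 3. Even multiplicities: proof of Theorem D

All Bruhat cells have even dimension. Hence $n=2l$, and $G/P$ has nonzero Euler characteristic.

On $G/M=X\times G/P$, consider the oriented bundle $G\times_M(\mathfrak k/\mathfrak m)$. Give it the invariant metric connection defined by the complement $\mathfrak a\oplus\mathfrak n\oplus\bar{\mathfrak n}$ of $\mathfrak m$. Its Euler form $\mathrm{Eu}$ is a closed invariant $n$-form. By the Gauss–Bonnet–Chern theorem, we can rescale it to have integral $1$ over $G/P$.

The curvature is given by $-[\,\cdot,\cdot\,]_{\mathfrak m}$. It vanishes on pairs from $\mathfrak a\oplus\mathfrak n$, which is the tangent space of the factor $X$. Since $\mathrm{Eu}$ is a polynomial of degree $l$ in the curvature, it has degree at most $l$ along $X$. Thus
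$$\Psi_kf=\int_{G/P}Lf\wedge\mathrm{Eu}$$
is an equivariant chain map with $\Psi_0|_V=\mathrm{id}$ and $\Psi_k=0$ for $k>l$. In particular $d\Psi_l=0$.

Put $\Phi_l=\Pi\Psi_l$, which is closed and coclosed by Lemma 2. Put $\Phi_k=0$ for $k>l$, and define $\Phi_k$ by (4) for $k<l$. This is a chain map with coclosed harmonic values.

We claim that $\Psi_k-\Phi_k=d\sigma_k+\sigma_{k+1}D_k$ for suitable $\sigma_k\in C^{k-1}(B^k)$. For $k=l$, take $\sigma_{l+1}=0$ and $\sigma_l=h\Psi_l$. If the claim holds for $k+1\le l$, then $\Psi_k-\Phi_k-\sigma_{k+1}D_k$ is closed. It is exact by Lemma 2, because $k<n-k$. This proves the claim.

For $k=0$ we get $\Psi_0-\Phi_0=\sigma_1D_0$, so $\Phi_0|_V=\mathrm{id}$. By (4), no $\Phi_k$ with $k\le l$ can then vanish on $Z^k$. ∎

In rank one with $n$ even, $X$ is real hyperbolic and the only multiplicity is $n$. The transforms just constructed are tangential, and they form the lower family of Theorem A.

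## 4. A map to $L^2$-harmonic forms

In this section $G$ has rank one.

**Lemma 3.** The parameters of $F_k$ are positive if $k<n/2$ and negative if $k>n/2$.

*Proof.* By (F2), a summand with parameter $\nu$ corresponds to a regular $\lambda'$ with $\lambda'(H)=-\nu$ that pairs negatively with $n-k$ roots of $\mathfrak n$. Complex conjugation permutes these roots, and $\langle\lambda',\alpha+\bar\alpha\rangle$ is a positive multiple of $\lambda'(H)$.

Suppose $\nu\le0$. Then $\lambda'$ is positive on each real root of $\mathfrak n$ and on at least one root of each conjugate pair. Hence $n-k\le n/2$. Symmetrically, $\nu\ge0$ implies $n-k\ge n/2$. ∎

For the rest of the section let $n=2m-1$. We use the following facts.

**(F4) Discrete series [Bo; BW, II.3 and II.5; Kn].** The space $\mathcal H$ is the sum of the discrete series $\pi_\lambda$ with the infinitesimal character of $V$, each occurring once. They all have the same formal degree. The space $C(\pi_\lambda)$ is one-dimensional and lies in degree $m$. The lowest $K$-type of $\pi_\lambda$ has highest weight $\lambda-\rho_{\mathfrak k}+\rho_{\mathfrak q}(\lambda)$, where $\rho_{\mathfrak q}(\lambda)$ is half the sum of the $\lambda$-positive noncompact roots.

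The invariant Hermitian form on $V$ is $(v,v')=\langle\Theta v,v'\rangle$. For $L^2$ forms of degree $m$, put
$$I(\omega,\eta)=\int_X(\omega\wedge\eta)=\pm\langle *\Theta\omega,\eta\rangle_{L^2}.$$
The operator $*\Theta$ interchanges $d$ and $\pm\delta$. So it preserves $\mathcal H$, and $I$ is nondegenerate on $\mathcal H$.

The operator $\partial^*$ is self-adjoint up to sign for the wedge product [Ha, Prop. 1]. The wedge product therefore induces a perfect pairing of $F_k$ with $F_{n-k}$. Consequently $\langle f,g\rangle=\int_{G/P}(Lf\wedge Lg)$ is a nondegenerate invariant pairing, and $\langle Df,g\rangle=\pm\langle f,Dg\rangle$.

**Proposition 4.** There is a Poisson transform $J:B^{m-1}\to\mathcal H$, continuous for the $L^2$ norm, such that
$$\ker J=Z^{m-1},\qquad I(Jf,Jg)=\langle f,Dg\rangle,\qquad \Pi J=0 .$$

*Proof.* Let $o=eK$, and let $S_r$ be the sphere of radius $r$ about $o$. Its area element is asymptotic to a constant times $e^{2\rho r}db$. Let $p:X\setminus\{o\}\to G/P$ be the radial projection $ba_rK\mapsto bP$.

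Identify $\mathfrak g/\mathfrak p=\bar{\mathfrak n}$ and $\mathfrak g/\mathfrak k=\mathfrak a\oplus\bar{\mathfrak n}$. For $Y\in\mathfrak g_{-i}$ we have
$$\operatorname{Ad}(a_{-r})(Y+\theta Y)\equiv2\sinh(ir)\,Y\pmod{\mathfrak k}.$$
So at $ba_r$, the differential of $p$ kills $H$ and sends $Y$ to $Y/(2\sinh ir)$. Passing from the frame $b$ to the frame $ba_r$ acts on $V$ by $a_{-r}$. Thus, if a boundary form $\alpha$ has values of weights $\ge\mu$ in $\Lambda\bar{\mathfrak n}^*\otimes V$, then uniformly in $b$,
$$p^*\alpha(ba_r)=e^{-\mu r}\big(\alpha_\mu(b)+o(1)\big),\tag{5}$$
where $\alpha_\mu$ is the component of weight $\mu$.

*Step 1: definition.* Choose a smooth function $\chi(r)$ equal to $0$ near $0$ and to $1$ for $r\ge1$. Put
$$\omega_f=d(\chi\,p^*Lf).$$
For $r\ge1$ this is $p^*LDf$. By Lemma 3, all weights of $F_m$ exceed $\rho$. By (F1) and (5), there is $\epsilon>0$ with
$$|p^*LDf|=O(e^{-(\rho+\epsilon)r}).\tag{6}$$
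Hence $\omega_f\in L^2$. Let $Jf$ be its orthogonal projection to $\mathcal H$. The map $J$ is continuous and $K$-equivariant.

*Step 2: the pairing and the kernel.* By the Kodaira decomposition, $\omega_f-Jf$ is an $L^2$ limit of differentials of compactly supported forms. It is therefore $I$-orthogonal to every closed $L^2$ form. Stokes' theorem now gives
$$I(Jf,Jg)=I(\omega_f,\omega_g)=\int_{G/P}(Lf\wedge LDg)=\langle f,Dg\rangle .$$
So $Jg=0$ implies $Dg=0$. Conversely, if $Dg=0$, then $g=Dg'$ by (1). In that case $\omega_g=-d(d\chi\wedge p^*Lg')$ is the differential of a compactly supported form, so $Jg=0$.

*Step 3: equivariance.* Let $\xi\in\mathfrak q$, and let $\xi_X$ be its Killing field on $X$. Let $\xi'$ be the lift, tangent to the spheres $S_r$, of the field that $\xi$ induces on $G/P$.

Write $\operatorname{Ad}(b^{-1})\xi=xH+\sum_i(Y_i-\theta Y_i)$ with $Y_i\in\mathfrak g_{-i}$. At $ba_r$,
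$$\xi_X=xH+\sum_i2\cosh(ir)Y_i,\qquad \xi'=\sum_i2\sinh(ir)Y_i .$$
Thus $\zeta=\xi_X-\xi'$ is bounded. Cartan's formula gives $\omega_{\xi f}=\xi\cdot\omega_f+d\iota_\zeta\omega_f$. For $K$-finite $\eta\in\mathcal H$, it follows that
$$(\omega_{\xi f}\wedge\eta)+(\omega_f\wedge\xi\eta)=d\big[(\iota_\zeta\omega_f\wedge\eta)-\iota_{\xi_X}(\omega_f\wedge\eta)\big].$$

When restricting the bracket to $S_r$, we may replace $\xi_X$ by $\zeta$. Its integral over $S_r$ is therefore bounded by a constant times $\int_{S_r}|\omega_f||\eta|$. This function of $r$ is integrable, so it tends to zero along a sequence $r\to\infty$. Hence
$$I(J\xi f,\eta)+I(Jf,\xi\eta)=0 .$$
Since $I$ is invariant and nondegenerate, $J$ is a $(\mathfrak g,K)$-map on $K$-finite vectors. By continuity, $J$ is a Poisson transform.

*Step 4: $\Pi J=0$.* Since $J$ is closed, Lemma 2 gives $J=d\,hJ+\Pi J$. Fix an irreducible $F\subset F_{m-1}$, with parameter $\nu>0$. Let $\varphi$ and $\psi$ be the kernels of $hJ$ and $\Pi J$ on $F$.

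Let $f$ be an $F$-valued section. Let $g\in B^{m-1}$ have values of weight $\rho-\nu$ and support disjoint from that of $f$.

We first find the asymptotics of a transform of $f$ over $\operatorname{supp}g$. Write the Iwasawa decomposition as $x\in\kappa(x)a_{t(x)}N$, and let $w\in K$ represent the nontrivial Weyl element. For any kernel $\psi'$ on $F$, (3) reads
$$\mathcal P_{\psi'}f(ba_r)=\int_Ke^{-(\rho+\nu)t(a_{-r}b^{-1}b')}\,\tau(\kappa(a_{-r}b^{-1}b'))\,\psi'f(b')\,db'.$$
For $bP\ne b'P$, write $b^{-1}b'=uwm'a_su'$ with $u,u'\in N$ and $m'\in M$. Then
$$a_{-r}b^{-1}b'=(a_{-r}ua_r)\,wm'a_{r+s}u',\qquad a_{-r}ua_r\to e .$$
Uniformly for $bP\in\operatorname{supp}g$, we obtain
$$e^{(\rho+\nu)r}\,\mathcal P_{\psi'}f(ba_r)\to\tau(w)\psi'\mathcal Kf(b),\qquad \mathcal Kf(b)=\int_Ke^{-(\rho+\nu)s}\,m'f(b')\,db'.\tag{7}$$

The supports are disjoint, so Step 2 and Stokes' theorem give
$$0=\langle g,Df\rangle=I(\omega_g,Jf)=\lim_{r\to\infty}\Big[\pm\int_{S_r}(p^*LDg\wedge\mathcal P_\varphi f)+\int_{S_r}(p^*Lg\wedge\mathcal P_\psi f)\Big].$$
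The first integral is $O(e^{-(\nu+\epsilon)r})$, by (6) and (7).

By Lemma 2, $\tau(w)\psi$ takes values in the harmonic subspace of $\Lambda^m\bar{\mathfrak n}^*\otimes V$, which is $F_m$. These values have weight $\rho+\nu$. By (5) and (7), the second integral tends to a nonzero constant times
$$\int_K\big(g(b)\wedge\tau(w)\psi\,\mathcal Kf(b)\big)\,db .$$

The weight $\rho-\nu$ part of $F_{m-1}$ pairs perfectly with the weight $\rho+\nu$ part of $F_m$. Since $g$ is arbitrary, $\psi\,\mathcal Kf=0$ off the support of $f$. The integral kernel of $\mathcal K$ is invertible at every point off the diagonal. Letting $f$ concentrate at a point gives $\psi=0$. ∎

For $n=2m-1$ we now define the lower family by $\Phi_{m-1}=hJ$ and by (4) for $k\le m-2$. These transforms are tangential and coclosed, they satisfy the chain relation, and $d\Phi_{m-1}=J$. Write $J=\bar JD_{m-1}$, where $\bar J:Z^m\to\mathcal H$ is injective. It remains to show that $\Phi_0|_V\neq0$ and that $J$ is onto.

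## 5. The differential $d+\delta$

We continue in rank one, with $V\cong V^\theta$ and $n$ of either parity. If $Y$ has the infinitesimal character of $V$, then $Q=d+\delta$ has square zero on $C(Y)$, by (F3). Put $H_Q(Y)=\ker Q/\operatorname{im}Q$. This is a variant of Vogan's Dirac cohomology.

**Lemma 5.** For $0\le k\le n$ with $k\neq n/2$, there is an isomorphism $H_Q(Z^k)\cong H_Q(Z^{k+1})$. If $T\in C(B^k)$ is coclosed and $dT=T'D_k$ with $T'\in C(Z^{k+1})$, it sends $[T|_{Z^k}]$ to $[T']$.

*Proof.* Let $\varepsilon_H$ be the adjoint of $\iota_H$. By Lemma 1, the anticommutator of $Q$ with $\iota_H-\varepsilon_H$ on $C(B^k)$ is $2\nu$. This is invertible by Lemma 3, so $H_Q(B^k)=0$. The isomorphism is the connecting map obtained by applying $C$ to (1). ∎

The operators $\gamma_i=\varepsilon_i-\iota_i$ and $\hat\gamma_i=\varepsilon_i+\iota_i$ define two anticommuting Clifford actions. By (2),
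$$QT=\mathcal DT-\sum_i\gamma_iTX_i,\qquad \mathcal D=\sum_i\hat\gamma_iX_i^V .\tag{8}$$
The operator $\mathcal D$ on $W$ is self-adjoint and anticommutes with every $\gamma_i$. It is a sum of copies of the algebraic Dirac operator of $V$.

**(F5) The Dirac operator of $V$ [HKP, §4; Ko2].** If $V\cong V^\theta$, this operator has nonzero kernel. Suppose $\dim X=2m$, and let $\mathbb S$ be the spin module of $\mathfrak q$. Then the kernel in $\mathbb S^*\otimes V$ is $\bigoplus_\lambda E_\lambda$. Each $E_\lambda$ occurs only once in $\mathbb S^*\otimes V$. Its highest weight vector is the tensor product of a spinor of weight $\rho_{\mathfrak q}(\lambda)$ with $v_\lambda$.

**The upper family does not vanish on $Z^k$.** Let $\mathrm{pr}$ be the orthogonal projection onto $\ker\mathcal D$. It commutes with $K$, with the $\gamma_i$, and with $Q$. By (8), $Q$ is skew-adjoint on $\mathrm{pr}\,C(V)$ for the Hilbert–Schmidt inner product. As $Q^2=0$, it vanishes there.

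The subspace $\mathrm{vol}\otimes V$ generates $W$ under the $\gamma_i$, so $\mathrm{pr}\,\Phi_{n+1}\ne0$. Thus $[\Phi_{n+1}]\ne0$ in $H_Q(V)$. Lemma 5 gives $\Phi_k|_{Z^k}\neq0$ for all $k>n/2$.

**Proof of Theorem B.** Let $n=2m-1$. Identify $\Lambda\mathfrak q_{\mathbb C}^*$ with the Clifford algebra $\operatorname{End}\mathbb S=\mathbb S\otimes\mathbb S^*$. The $\gamma_i$ act by left multiplication, and the $\hat\gamma_i$ act by right multiplication up to a parity sign. Hence
$$\ker\mathcal D=\bigoplus_\lambda W_\lambda,\qquad W_\lambda=\mathbb S\otimes E_\lambda .$$
The orthogonal projection $\mathrm{pr}_\lambda$ onto $W_\lambda$ commutes with $K$, with the $\gamma_i$, and with $Q$. So it commutes with the isomorphisms of Lemma 5.

By (F5), the space $\mathrm{pr}_\lambda C(V)=\operatorname{Hom}_{\mathfrak k}(\mathbb S^*\otimes V,E_\lambda)$ is one-dimensional. Let $T_0(v)=1\otimes v$ be the inclusion of the parallel sections. Since $1\otimes V$ generates $W$ under the $\gamma_i$, the element $\mathrm{pr}_\lambda T_0$ is nonzero. It spans $\mathrm{pr}_\lambda H_Q(V)$.

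The lowest $K$-type of $\pi_\lambda$ occurs in $W_\lambda$. It is generated by the tensor product of the highest weight vectors of weights $\rho_{\mathfrak q}(\lambda)$ and $\lambda-\rho_{\mathfrak k}$. By (F4), therefore, $C(\pi_\lambda)=\mathrm{pr}_\lambda C(\pi_\lambda)$.

The map $\bar J$ identifies the Harish-Chandra module of $Z^m$ with a sum of some of the $\pi_\lambda$. So $C(Z^m)$ lies in degree $m$ and equals $H_Q(Z^m)$. Lemma 5 now gives
$$\mathrm{pr}_\lambda C(Z^m)\cong\mathrm{pr}_\lambda H_Q(V)\neq0$$
for every $\lambda$. Thus every $\pi_\lambda$ occurs, and $J$ is surjective on $K$-finite vectors. By the Casselman–Wallach theorem [Wa, Ch. 11], a surjection of Harish-Chandra modules extends to a surjection of their smooth globalisations. Hence $J(B^{m-1})=\mathcal H^\infty$.

The restriction $\Phi_0|_V$ is closed, so it equals $c_0T_0$ by Schur's lemma. The isomorphisms of Lemma 5 send its class to $\bar J\ne0$. Hence $c_0\ne0$. Divide $J$ and the lower family by $c_0$. Then $\Phi_0|_V=\mathrm{id}$, and Proposition 4 gives Theorem B with $c=|c_0|^{-2}$. ∎

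This also completes Theorem A(b). By (4), no lower $\Phi_k$ vanishes on $Z^k$.

**Proof of Theorem A(d).** Let $\Psi$ be the difference of two such families, so $\Psi_0|_V=0$. We construct $\sigma_k$ with $\Psi_k=d\sigma_k+\sigma_{k+1}D_k$, starting from $\sigma_0=0$.

At each stage, $\Psi_k-d\sigma_k$ vanishes on $Z^k$. So it factors through an element $\sigma_{k+1}\in C^k(Z^{k+1})$, which extends to $B^{k+1}$ by exactness of $C$. At the last stage $\sigma_m\in C^{m-1}(Z^m)=0$. Hence $d\Psi_{m-1}=0$.

By Lemma 2, a closed tangential element of $C^k(B^k)$ with $k<n/2$ is zero. Thus $\Psi_{m-1}=0$, and descending induction gives $\Psi=0$. ∎

## 6. The middle degree: proof of Theorem C

By (F4), $\Phi_m|_{Z^m}=U\bar J$, where $U$ acts on $\pi_\lambda$ by a scalar $u_\lambda$. We compute $u_\lambda$ by evaluating one trace in two ways. In this section, "const" denotes a nonzero constant independent of $\lambda$.

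Suppose that Harish-Chandra modules $Y,Y'$ have a perfect invariant sesquilinear pairing. For $T\in C(Y)$ and $T'\in C(Y')$, put
$$[T,T']=\sum_a\langle Ty_a,T'y_a'\rangle_W .$$
Here $y_a,y_a'$ are dual bases adapted to the $K$-types, so the sum is finite. A module map can be moved from one argument to the other by taking its adjoint. The projection $\mathrm{pr}_\lambda$ is symmetric for $[\,,]$. So is $Q$, by (8), because both $\gamma_i$ and $X_i$ are skew.

For $m\le k\le n$, pair $z\in Z^k$ with $Dg\in Z^{n+1-k}$ by $\langle z,g\rangle$. This pairing is well defined and perfect on $K$-finite vectors, by (1). Pair $Z^{n+1}=V$ with $Z^0=V$ by the invariant Hermitian form. Up to sign, the two maps in (1) for $k$ are then adjoint to the two maps in (1) for $n-k$.

Let $\Phi_k^+\in C(Z^k)$, for $m\le k\le n+1$, be the restrictions of the upper family. Let $\Phi_j^-\in C(Z^j)$, for $j<m$, be the restrictions of the lower family, and put $\Phi_m^-=\bar J$. Define
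$$\alpha_k=[\mathrm{pr}_\lambda\Phi_k^+,\Phi^-_{n+1-k}].$$
For $m\le k\le n$, adjointness and the chain relations give
$$\alpha_k=[\mathrm{pr}_\lambda\Phi_k,Q\Phi_{n-k}]=[\mathrm{pr}_\lambda Q\Phi_k,\Phi_{n-k}]=\pm\alpha_{k+1},$$
with a sign independent of $\lambda$. Hence $\alpha_m=\pm\alpha_{n+1}$.

*Computing $\alpha_{n+1}$.* Right Clifford multiplication by $\mathrm{vol}$ acts on the factor $\mathbb S^*$. On $E_\lambda$ it is a scalar $s_\lambda$, with $s_\lambda^2=(-1)^m$.

If $v_a$ is an orthonormal basis of $V$, its dual basis for the invariant form is $\Theta v_a$, which is also orthonormal. The element $1$ is the identity in $\mathbb S\otimes\mathbb S^*$, and the inner product there is $2^{-m}$ times the Hilbert–Schmidt product. Therefore
$$\alpha_{n+1}=\sum_a\langle\mathrm{pr}_\lambda(\mathrm{vol}\otimes\Theta v_a),1\otimes\Theta v_a\rangle=2^{-m}s_\lambda\dim E_\lambda .$$

*Computing $\alpha_m$.* By Theorem B, $\bar J$ carries the pairing on $Z^m$ to const $\cdot\,I$. On $m$-forms, the Hodge star is right multiplication by $\mathrm{vol}$, up to a sign depending only on $m$. Evaluating on the highest weight vector of the lowest $K$-type in $W_\lambda$ shows that $*\Theta$ acts on $\pi_\lambda$ by const $\cdot\,s_\lambda\vartheta_\lambda$.

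For an $L^2$-orthonormal basis $\eta_a$ of $\pi_\lambda\subset\mathcal H$, we get
$$\alpha_m=\text{const}\cdot u_\lambda s_\lambda\vartheta_\lambda\sum_a|\eta_a(o)|^2 .$$
By Schur orthogonality, the sum is the formal degree of $\pi_\lambda$. This is independent of $\lambda$ by (F4). Comparing the two computations gives
$$u_\lambda=\text{const}\cdot\vartheta_\lambda\dim E_\lambda .$$

*Statement 1 holds exactly when $U$ is scalar.* If $U$ is scalar, rescaling the upper family joins it to the lower one.

Conversely, let $\Psi$ be as in statement 1. Then $d\Psi_n=TD_n$ for some $T\in C^{n+1}(V)$. This $T$ is coclosed, because $\delta d\Psi_n=\Delta\Psi_n=0$. By (2) and Schur's lemma, $T=c'\Phi_{n+1}$.

Lemma 5, applied upwards from degree $0$, gives $\Psi_m|_{Z^m}=\bar J$. Applied downwards from degree $n+1$, it gives $\Psi_m|_{Z^m}=c'U\bar J$. So $U$ is scalar.

*When $U$ is scalar.* By Weyl's dimension formula, $\dim E_\lambda=\text{const}\cdot\prod|\langle\lambda,\alpha\rangle|^{-1}$, the product being over the positive noncompact roots. There are four cases.

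* For $\mathfrak{su}(m,1)$ with $m\ge2$, write the infinitesimal character as $x_1>\dots>x_{m+1}$. The products are $\prod_{j\ne i}|x_i-x_j|$ for $1\le i\le m+1$. They differ for $i=1$ and $i=2$.
* For $\mathfrak{sp}(l,1)$ with $l\ge2$, the same argument applies to $\prod_{j\ne i}|x_i^2-x_j^2|$, where $x_1>\dots>x_{l+1}>0$.
* For $\mathfrak f_{4(-20)}$ there are three parameters. The Dirac operator of $V$ has index zero, so $\sum s_\lambda\dim E_\lambda=0$. The three dimensions therefore cannot be equal.
* For $\mathfrak{so}(2m,1)$ there are two parameters, and the two $E_\lambda$ have equal dimension. Let $(l_1,\dots,l_m)$ be the highest weight of $V$. One $v_\lambda$ is obtained from the other by applying a noncompact root vector $2l_m$ times. The two signs $\vartheta_\lambda$ thus agree exactly when $l_m\in\mathbb Z$, that is, when $V$ integrates to $SO_0(2m,1)$. ∎

## 7. Injectivity: end of the proof of Theorem A

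Let $G$ have rank one and let $k<n/2$. By Lemma 3, all parameters in degrees $q\le k$ are positive.

On a summand with parameter $\nu$, we can write the transform as
$$\mathcal P_\varphi f(g)=\int_{\bar N}e^{-(\rho+\nu)t(u)}\,\tau(\kappa(u))\,\varphi f(gu)\,du .\tag{9}$$
We use the standard rank one facts about $t$. The group $\bar N$ has homogeneous dimension $2\rho$, and $e^{t(u)}\asymp(1+|u|)^2$ for a homogeneous norm. Also $0\le t(a_rua_{-r})\le t(u)$ for $r\ge0$.

Let $\varphi$ be the kernel of $\Phi_k$. Define an $M$-map $\mathbf c:F_k\to W^k$, summand by summand, by
$$\mathbf c(x)=\int_{\bar N}e^{-(\rho+\nu)t(u)}\,\tau(\kappa(u))\,\varphi x\,du .$$
If $f$ is smooth with values of weight $\mu$, then
$$e^{\mu r}\,\Phi_kf(ba_r)\longrightarrow\mathbf c(f(b))\qquad(r\to\infty).\tag{10}$$
This is Langlands' limit formula. It follows from (9) and the identity $e^{\mu r}f(ba_ru)=f(ba_rua_{-r})$. The integrand is dominated by a constant times $e^{-(\rho+\nu)t(u)}+e^{-2\rho t(u)}$.

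We claim that $\mathbf c(x)\ne0$ for every nonzero weight vector $x\in F_k$. Injectivity follows: given $f\neq0$, apply (10) with the smallest $\mu$ for which $f$ has a nonzero component of weight $\mu$.

*Polynomial sections.* Let $\mathrm{Pol}^q$ be the space of polynomial sections $\bar N\to F_q$ on the open Bruhat cell. A polynomial of homogeneous degree $j$, with values of weight $\rho-\nu$, has $A$-weight $\rho-\nu+j$. If this weight is less than $\rho$, then $j<\nu$. In that case $\int_{\bar N}e^{-(\rho+\nu)t(u)}|u|^j\,du<\infty$, so the polynomial defines an $L^1$ section on $G/P$.

In degrees $q\le k$ and weights $<\rho$, this extension to distribution sections commutes with $\bar{\mathfrak n}$ and with $D_0,\dots,D_{k-1}$. Indeed, any discrepancy is an $A$-eigendistribution of weight $<\rho$ supported at the point at infinity. But delta sections there have weight $\rho+\nu>\rho$, and their derivatives have larger weight. So there is no discrepancy.

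Poisson transforms extend continuously to distributions. Hence $\Phi$ defines an $\bar{\mathfrak n}$-equivariant chain map on the part of $\mathrm{Pol}^\bullet$ of degree $\le k$ and weight $<\rho$. It is the identity on the corresponding part of $V$.

*A double complex.* Consider $\Lambda^\bullet\bar{\mathfrak n}^*\otimes\mathrm{Pol}^\bullet$, with the Lie algebra differential and $D$. By (F1) and the polynomial Poincaré lemma, $\mathrm{Pol}^\bullet$ is a resolution of $V$. By the same lemma, each $\mathrm{Pol}^q$ has no higher $\bar{\mathfrak n}$-cohomology.

The $\bar{\mathfrak n}$-invariants of $\mathrm{Pol}^q$ are the constant sections. On them $D$ is an $MA$-map $F_q\to F_{q+1}$, which is zero by (F2). So the constant section $f_x$ with value $x$ represents a nonzero class in the total cohomology, which is $H^k(\bar{\mathfrak n},V)$. We can therefore write
$$f_x=\beta+d_{\rm tot}\,y,$$
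where $\beta\in\Lambda^k\bar{\mathfrak n}^*\otimes V$ is a cocycle that is not a coboundary, and $y$ has total degree $k-1$.

We may take $\beta$ and $y$ to have the same weight as $x$, which is less than $\rho$. The weights of $\Lambda\bar{\mathfrak n}^*$ are nonnegative, so only polynomial sections of weight $<\rho$ occur. Applying $\Phi$ gives
$$\Phi_kf_x=\beta+d_{\rm tot}\Phi y\qquad\text{in }\Lambda^\bullet\bar{\mathfrak n}^*\otimes\Omega^\bullet .$$

Since $X$ is contractible, $\Omega^\bullet$ is also a resolution of $V$. Thus $\beta$ is not a coboundary in this complex either, and $\Phi_kf_x\ne0$.

The form $\Phi_kf_x$ is $\bar N$-invariant and is an $A$-eigenvector. As $\bar NA$ is transitive on $X$, its value at the origin is nonzero. By (9), this value is $\mathbf c(x)$. This proves the claim and completes Theorem A. ∎
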